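\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}

\title{Steiner spanners of general metrics: a tight, logarithmic saving over the girth bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every metric on $n$ points can be approximated, within a factor $2k-1$, by a graph with $O(n^{1+1/k})$ edges.
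Under Erd\H{o}s' girth conjecture this is optimal, provided that the graph has no additional (Steiner) vertices.
When Steiner vertices are allowed, the known lower bound is smaller by a factor $\log n$.
We close this gap by improving the upper bound.
For fixed $k\geq2$, every unweighted graph has a Steiner spanner of stretch $2k-1$ with $O(n^{1+1/k}/\log n)$ edges, and every metric has one of this size with stretch $2k-1+\epsilon$.
The construction compresses a graph which may contain no $4$-cycle, and is analysed through the entropy of a random walk.
We also show that lowering the cycle rank of a graph of girth $g$ requires stretch at least $g/3$.
This improves the bound $g/4-3/2$ of Rabinovich and Raz and is sharp up to an additive $1$.
\end{abstract}

\section{Introduction}

Sparse graphs are a standard way of storing a finite metric space and of computing with it.
One seeks a weighted graph whose shortest-path distances are at least the given distances and at most $D$ times larger.
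The factor $D$ is called the stretch, and the basic problem is to determine how many edges are needed for a given stretch.

Alth\"ofer, Das, Dobkin, Joseph and Soares~\cite{ADDJS} showed that $O(n^{1+1/k})$ edges suffice for stretch $2k-1$.
Conversely, deleting any edge from a graph of girth at least $2k+2$ incurs stretch at least $2k+1$.
Erd\H{o}s~\cite{Erdos} conjectured that such graphs can have $\Omega(n^{1+1/k})$ edges, and this is known for $k=1,2,3,5$ (see~\cite{Benson,TZ}).
The resulting \emph{girth bound} is the usual benchmark for spanner constructions.

The girth argument breaks down once the approximating graph may have vertices of its own.
For instance, the incidence graph of a projective plane has girth $6$ and $\Theta(n^{3/2})$ edges, yet a star with one new vertex approximates it with stretch $3$.
In place of the girth argument, one counts the subgraphs of a graph of large girth (see~\cite{ADDJS,Matousek,TZ} and the discussion in~\cite{BDN}).
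Since an edge can encode about $\log n$ bits, this only gives $\Omega(n^{1+1/k}/\log n)$ edges.
Rabinovich and Raz~\cite{RR} approached the problem topologically.
They proved that a graph of girth $g$ cannot be approximated by any graph of smaller cycle rank with stretch below $g/4-3/2$.
This loses no logarithm, but the loss in the stretch lowers the exponent of $n$.

Steiner vertices are known to be of little use for tree metrics~\cite{Gupta} and of considerable use for Euclidean metrics~\cite{LS}.
For general metrics, the results above leave two questions open.
\begin{enumerate}
\item Can Steiner vertices beat the girth bound on \emph{every} input and, if so, by how much?
\item What is the smallest stretch at which they can lower the cycle rank of a graph of girth $g$?
\end{enumerate}

Our answer to (a) combines two tools.
The first is the routing of edges through the centres of clusters of radius $k-1$, as in~\cite{BS,TZ}.
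The second is the decomposition of a dense bipartite graph into complete bipartite graphs (bicliques), due to Lupanov~\cite{Lupanov} and Nechiporuk~\cite{Nechiporuk}; see also~\cite{CES,FM} and the account in~\cite{KPSS}.
The second tool alone handles stretch $2$.
For larger stretch the difficult inputs contain no $K_{2,2}$, so we apply it to an auxiliary relation between cluster centres and vertices.

\subsection{Contributions and outline}

Section~\ref{sec:background} fixes our notation and defines Steiner spanners.
Throughout, $k\geq1$ is a fixed integer, logarithms are natural, and
\[
\sigma_k:=\max(2,2k-1).
\]
Section~\ref{sec:construction} introduces the building block of our construction, starting from an example.
In Section~\ref{sec:size} we show that an efficient building block can always be found, which yields our main result.

\begin{theorem}\label{thm:upper}
Let $n\geq2$.
\begin{enumerate}
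\item Every unweighted graph on $n$ vertices has a Steiner $\sigma_k$-spanner with $O_k(n^{1+1/k}/\log n)$ edges, all of unit length.
\item For each $\epsilon>0$, every metric space on $n$ points has a Steiner $(\sigma_k+\epsilon)$-spanner with $O_{k,\epsilon}(n^{1+1/k}/\log n)$ edges.
\end{enumerate}
\end{theorem}

Section~\ref{sec:lower} concerns lower bounds.
Let $s_D(n)$ be the least $s$ such that every metric space on $n$ points has a Steiner $D$-spanner with at most $s$ edges.
Define $s^{\mathrm{gr}}_D(n)$ likewise for connected, unweighted graphs.
Theorem~\ref{thm:upper} matches the counting bound, and so answers question (a) as follows.

\begin{theorem}\label{thm:tight}
Fix $D\geq1$ and let $k=\lfloor(D+1)/2\rfloor$.
\begin{enumerate}
\item If $D<2$ then $s_D(n)$ and $s_D^{\mathrm{gr}}(n)$ are $\Theta(n^2)$.
\item If $D\geq2$ and the girth conjecture holds for $k$, then
\[
s^{\mathrm{gr}}_D(n)=\Theta\big(n^{1+1/k}/\log n\big).
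\]
If moreover $D>\sigma_k$, then the same holds for $s_D(n)$.
\end{enumerate}
\end{theorem}

Part (b) is unconditional for $2\leq D<7$ and for $9\leq D<11$.
For other $D$ the lower bound relies on the girth conjecture, as does the classical one; the upper bound never does.
We do not determine $s_D(n)$ at the endpoints $D=\sigma_k$, where our result covers only unweighted graphs.

In Section~\ref{sec:rank} we answer question (b), for any prescribed drop in the cycle rank $\chi$.

\begin{theorem}\label{thm:rank}
Let $H$ be a connected, unweighted graph and let $\ell_1\leq\ell_2\leq\cdots$ be the lengths of the circuits in a minimum cycle basis, so that $\ell_1$ is the girth.
Let $G$ be a Steiner $D$-spanner of $H$ with $\chi(G)\leq\chi(H)-i$, for some $i\geq1$. Then
\begin{enumerate}
\item $D\geq\lceil\ell_i/3\rceil$; and
\item $D\geq\ell_i-1$ if $G$ has no Steiner vertices.
\end{enumerate}
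\end{theorem}

For $i=1$, the corresponding bounds in~\cite{RR} are $\ell_1/4-3/2$ and $\ell_1/3-1$.
Part (b) shows that Theorem~\ref{thm:upper} needs new vertices: for a graph of girth at least $2k+2$, new weighted edges alone give no saving.
The examples in Section~\ref{sec:examples} show that (a) is sharp up to an additive $1$ and that (b) is sharp.

\subsection{Computations}

For fixed $k$ and $\epsilon$, the spanners of Theorem~\ref{thm:upper} can be built in polynomial time.
The probabilities in Section~\ref{sec:size} are read off from powers of a transition matrix.
The dominating sets, and the one random choice in Lemma~\ref{lem:event}, can be obtained by greedy covering at the cost of a constant factor.
We have not tried to optimise the running time or the dependence on $k$.

\section{Background}\label{sec:background}

\subsection{Graphs and Steiner spanners}

All graphs are finite and undirected.
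Unweighted graphs are simple and their edges have length $1$.
Weighted graphs have positive edge lengths and may have parallel edges.
We write $d_G$ for the shortest-path distance in $G$, which is infinite between different components.

\begin{defin}
Let $(X,d)$ be a finite metric space, in which we allow infinite distances.
\begin{enumerate}
\item A \emph{network} over $X$ is a weighted graph $G$ with $X\subseteq V(G)$ and $d_G\geq d$ on $X\times X$.
Its \emph{size} is its number of edges.
\item The points of $X$ are \emph{terminals} and the other vertices of $G$ are \emph{Steiner vertices}.
\item A network is a \emph{Steiner $D$-spanner} if also $d_G\leq D\cdot d$ on $X\times X$.
\end{enumerate}
We apply these terms to an unweighted graph $H$ by taking $(X,d)=(V(H),d_H)$.
\end{defin}

\begin{lemma}\label{lem:union}
A union of networks over $X$, with disjoint sets of Steiner vertices, is a network over $X$.
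\end{lemma}
\begin{proof}
Cut a path between two terminals at every terminal it visits.
Each piece lies in one of the networks, so it is at least as long as the distance in $X$ between its ends.
Now apply the triangle inequality.
\end{proof}

We use two standard facts about unweighted graphs.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item If $\delta>0$, a graph with $n$ vertices and at least $\delta n$ edges has a non-empty subgraph of minimum degree at least $\delta$.
\item A graph with $n$ vertices and minimum degree $\delta>1$ has a set of at most $n(1+\log(\delta+1))/(\delta+1)$ vertices which is within distance $1$ of every vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), repeatedly delete a vertex of degree less than $\delta$; this cannot remove all the edges.
Part (b) is~\cite[Theorem~1.2.2]{AS}.
\end{proof}

\subsection{Cycle spaces}

\begin{notation}
We identify sets of edges with $1$-chains over $\mathbb F_2$.
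\begin{enumerate}
\item The \emph{cycle space} $Z(G)$ consists of the chains with zero boundary.
The \emph{cycle rank} is $\chi(G):=\dim Z(G)$, which equals $|E(G)|-|V(G)|+1$ when $G$ is connected.
\item For an unweighted graph $H$, we let $Z_s(H)$ be the span of the circuits with at most $s$ edges.
\end{enumerate}
\end{notation}

Every element of $Z(H)$ is an edge-disjoint union of circuits, so it lies in $Z_s(H)$ if it has at most $s$ edges.
A minimum cycle basis is obtained by choosing circuits greedily in order of length.
Hence the number $\ell_i$ in Theorem~\ref{thm:rank} is the least $s$ with $\dim Z_s(H)\geq i$.

\section{Motivation and construction of the networks}\label{sec:construction}

\subsection{Compression without bicliques}

A biclique with sides $S$ and $T$ can be replaced by a star, with one Steiner vertex and $|S|+|T|$ unit edges, at the cost of stretch $2$.
This is of no direct use in a graph of girth $6$.
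The following example shows where bicliques can be found instead.

\begin{example}\label{ex:plane}
Take a projective plane of large order $q$.
Let $A$ be the set of points on one line and let $Q$ be the set of lines through one point.
Let $H$ be any of the $2^{\Omega(q^3)}$ subgraphs of the incidence graph which retain all edges at $A\cup Q$.

Join each line $u$, by a unit edge, to a neighbour $a(u)\in A$, which we call its \emph{hub}.
Consider the relation
\[
R:=\{(a(u),v) : u\text{ is a line and }uv\in E(H)\}.
\]
For stretch $3$, it suffices to connect each pair in $R$ by a path of length $2$.
Although $R$ may have as many elements as $E(H)$, it involves only $q+1$ hubs.

Split $A$ into $O(q/b)$ blocks of size at most $b:=\lfloor\frac12\log_2q\rfloor$.
For each $c\in Q$ and each subset $S$ of a block, create a Steiner vertex $z(c,S)$ adjacent to all of $S$.
Assign to each point $v$ a neighbour $c(v)\in Q$.
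For each block, join $v$ to $z(c(v),S)$, where $S$ is the set of hubs in that block which are related to $v$.
Any two neighbours of a Steiner vertex are within distance $2$ in $H$, so unit lengths give a network.
It is a Steiner $3$-spanner with $O(q^3/b+q^{5/2})=O(q^3/\log q)$ edges.
\end{example}

A general graph presents three difficulties which are absent from this example:
\begin{enumerate}
\item the relation $R$ may be sparse, which makes it less compressible;
\item a graph of large degree may nevertheless have small balls, and hence need many hubs; and
\item hubs which have a common neighbour may be responsible for the same edges.
\end{enumerate}
We deal with (a) now, and with (b) and (c) in Section~\ref{sec:size}.

\subsection{Compression through hubs}

\begin{notation}
Until the end of Section~\ref{sec:graphs}, we fix an unweighted graph $H$ on $n$ vertices and set
\[
t:=n^{1/k},\qquad L:=\log n.
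\]
All networks are over $H$.
In estimates, $c$ and $C$ denote positive constants which depend only on $k$ and may change between occurrences.
We assume that $n$ is large in terms of $k$.
\end{notation}

The next lemma adapts the Lupanov--Nechiporuk decomposition so that it does not shorten any distance.

\begin{lemma}\label{lem:compress}
Let $1\leq j\leq s$ be integers and let $A$ be a set of at most $s$ vertices with a common neighbour in $H$.
Let $R\subseteq A\times V(H)$ and $Q\subseteq V(H)$ satisfy $d_H(a,v)\leq k$ and $d_H(v,Q)\leq1$ for all $(a,v)\in R$.
Then there is a network $G$ of size at most
\[
n+|R|/j+j\,|Q|\,(es/j)^j
\]
such that $d_G(a,v)\leq\max(2,k)$ for all $(a,v)\in R$.
\end{lemma}
\begin{proof}
For each $v$ which occurs as a second coordinate in $R$, choose $q(v)\in Q$ within distance $1$ of $v$.
Split $\{a:(a,v)\in R\}$ into as few parts of size at most $j$ as possible.
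For each part $S$, join $v$ to a Steiner vertex $z(q(v),S)$ by an edge of length $\max(1,k-1)$.
Here there is a single Steiner vertex for each pair $(q,S)$ that occurs.
This uses at most $n+|R|/j$ edges.

Next, join each $z(q,S)$ to every $a\in S$ by a unit edge.
There are at most $\sum_{i\leq j}\binom si\leq(es/j)^j$ possible sets $S$, which gives the bound on the size.
Each pair in $R$ is now joined by a path of length $\max(2,k)$.

By Lemma~\ref{lem:union}, it remains to check the two-edge paths through one vertex $z(q,S)$.
Two elements of $S$ have a common neighbour, so they are within distance $2$ in $H$.
Two vertices attached in the first step are within distance $1$ of $q$, and so within distance $2$ of each other.
Finally, if $a\in S$ and $v$ was attached in the first step, then $(a,v)\in R$ and $d_H(a,v)\leq k$.
In each case the path is long enough.
\end{proof}

In the form that we use, the parameter $r$ should be thought of as the inverse density of $R$.

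\begin{cor}\label{cor:compress}
Let $F\subseteq H$ have minimum degree at least $t/L$.
Given an integer $1\leq r\leq t^{1/8}$, put
\[
j:=\left\lfloor\frac{\log t}{2\log(3r)}\right\rfloor.
\]
Then $cL/\log(2r)\leq j\leq L$.
Suppose that $A$ is a set of at most $jr$ vertices with a common neighbour, and that $R\subseteq A\times V(F)$ consists of at most $4jn$ pairs, each at distance at most $k$ in $H$.
Then there is a network of size at most $6n$ in which every pair of $R$ is at distance at most $\max(2,k)$.
\end{cor}
\begin{proof}
The fraction defining $j$ is at least $1$, so $j$ is at least half of it; the bounds on $j$ follow.
Lemma~\ref{lem:standard}(b), applied to $F$, gives a suitable set $Q$ with $|Q|\leq2nL^2/t$.
Apply Lemma~\ref{lem:compress} with $s=jr$.
Since $(er)^j\leq t^{1/2}$, the size is at most $n+4n+2nL^3t^{-1/2}\leq6n$.
\end{proof}

\section{Size analysis}\label{sec:size}

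We build the spanner greedily, out of networks which take care of many edges relative to their size.

\begin{defin}
A network $G$ \emph{serves} an edge $uv$ of $H$ if $d_G(u,v)\leq\sigma_k$.
Given $F\subseteq H$, the \emph{price} of $G$ is its size divided by the number of edges of $F$ that it serves.
The price is infinite if it serves none.
\end{defin}

The main step is the following.

\begin{prop}\label{prop:step}
Let $x\geq1/L$ and let $F\subseteq H$ be a non-empty subgraph of minimum degree at least $xt$.
Then there is a network of price at most
\[
\frac{C\,\phi(x)}{xL},\qquad\text{where }\phi(x):=\min\big(x^{1/2},x^{-1/k}\big)+\frac1L .
\]
All of its edge lengths lie in $\{1,\dots,k\}$.
\end{prop}

The sum of $\phi(x)$ over the relevant powers of two is bounded.
This is what allows us to match the lower bound up to a constant factor.

\subsection{Random walks}\label{sec:walks}

In this subsection and the next, we assume $k\geq2$ and fix $x$ and $F$ as in Proposition~\ref{prop:step}.
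Degrees and adjacency $\sim$ refer to $F$.
Let $P$ be the transition matrix of simple random walk on $F$, and define
\[
\mu(a,u):=\frac{P^{k-1}(a,u)}{\deg u},\qquad
\nu(a,v):=P^k(a,v)=\sum_{u\sim v}\mu(a,u).
\]
By reversibility, $\mu(a,u)=\mu(u,a)$.

Let $(W_0,\dots,W_{k+1})$ be the stationary walk, in which $W_0$ is chosen with probability proportional to its degree.
We study the random quadruple
\[
(o,a,u,v):=(W_0,W_1,W_k,W_{k+1}),
\]
and only consider values of it which have positive probability.
The edge $uv$ will be served through the hub $a$, while $o$ will be the common neighbour of the hubs.
Note that $d_H(a,u)\leq k-1$ and $d_H(a,v)\leq k$.
Conditional on $o$, a quadruple has probability $\mu(a,u)/\deg o$.

\begin{defin}
To each quadruple we associate the numbers
\[
M:=\frac{\sum_{u'\sim v}\mu(a,u')}{\mu(a,u)},\qquad
M':=\frac{\sum_{a'\sim o}\mu(a',u)}{\mu(a,u)},\qquad
\rho:=\max\big(1,n\,\nu(a,v)\big).
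\]
\end{defin}

Informally, $M$ counts the edges served by the pair $(a,v)$, $M'$ counts the hubs which compete for the edge $uv$, and $1/\rho$ is the density of the relation to be compressed.
We have $1\leq M\leq n^k$ and $1\leq\rho\leq n$.
Reversing the walk exchanges $M$ and $M'$, so they have the same distribution.

The next lemma says that a sparse relation, or a large degree, is compensated by a large value of $M$.
It is in the spirit of the Moore bound for irregular graphs~\cite{AHL} and its entropy proof~\cite{BR}.

\begin{lemma}\label{lem:entropy}
$\E\big[(k-1)\log M-\log\rho\big]\geq k\log x-1$.
\end{lemma}
\begin{proof}
Write $Y_i:=W_{i+1}$ for $0\leq i\leq k$, and let $\Ent$ denote Shannon entropy.
Each step of the walk is uniform on at least $xt$ vertices.
Applying the chain rule backwards along the walk, and dropping some of the conditioning, we get
\begin{equation}\label{eq:chain}
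k\log(xt)\leq\Ent(Y_1,\dots,Y_k\mid Y_0)\leq\Ent(Y_k\mid Y_0)+\sum_{i=1}^{k-1}\Ent(Y_i\mid Y_0,Y_{i+1}).
\end{equation}
By stationarity and then the Markov property,
\[
\Ent(Y_i\mid Y_0,Y_{i+1})=\Ent(Y_{k-1}\mid Y_{k-1-i},Y_k)=\Ent(Y_{k-1}\mid Y_0,Y_{k-1-i},Y_k)\leq\Ent(Y_{k-1}\mid Y_0,Y_k).
\]
The probability of $u$, given $a$ and $v$, is $\mu(a,u)/\nu(a,v)=1/M$.
Hence the last entropy equals $\E\log M$.

For $y>0$ we have $-\log y\leq-\log\max(1,y)+1/y$.
Moreover $\E[1/(n\nu(a,v))]\leq1$, as one sees by conditioning on $a$.
Therefore
\[
\Ent(Y_k\mid Y_0)=\log n-\E\log\big(n\nu(a,v)\big)\leq\log n-\E\log\rho+1.
\]
Substitute these bounds into~\eqref{eq:chain} and use $k\log t=\log n$.
\end{proof}

\subsection{From events to networks}

\begin{defin}
Let $m,r\in\{1,2,4,\dots\}$.
A quadruple has \emph{type} $(m,r)$ if
\[
m\leq M<2m,\qquad r\leq\rho<2r\qquad\text{and}\qquad n\,\nu(a,v)\geq1/L.
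\]
We also set $K:=xL^5$.
\end{defin}

At most $CL^2$ types occur.
By conditioning on $a$, the probability that the quadruple has no type is at most $1/L$.

\begin{lemma}\label{lem:event}
Let $\mathcal E$ be a set of quadruples of type $(m,r)$, with probability $\pi\geq L^{-7}$.
\begin{enumerate}
\item There is a network of price at most $C\Big(\dfrac1{\pi m}+\dfrac1{xL^2}\Big)$.
\item If $M'\leq K$ on $\mathcal E$, there is a network of price at most $C\Big(\dfrac{\log(2r)}{\pi mL}+\dfrac1{xL^2}\Big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a vertex $o$ such that $\Prob(\mathcal E\mid W_0=o)\geq\pi$.
For $a\sim o$, let
\[
E_a:=\{(u,v):(o,a,u,v)\in\mathcal E\}.
\]
This is a set of oriented edges of $F$.
Let $U_a$ and $V_a$ be its sets of first and second coordinates, respectively.

On $\mathcal E$ we have $r/(nL)\leq\nu(a,v)\leq2r/n$, and hence
\begin{equation}\label{eq:mu}
\frac r{2nmL}\leq\mu(a,u)\leq\frac{2r}{nm}.
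\end{equation}
The upper bound in~\eqref{eq:mu} and the choice of $o$ give
\begin{equation}\label{eq:average}
\frac1{\deg o}\sum_{a\sim o}|E_a|\geq\lambda:=\frac{\pi nm}{2r}.
\end{equation}
Since $\sum_u\mu(a,u)\deg u=1$, the lower bound in~\eqref{eq:mu} gives
\begin{equation}\label{eq:U}
|U_a|\leq\frac{2nmL}{rxt}=\frac{4L\lambda}{\pi xt}\leq\frac\lambda{xL^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:V}
|V_a|\leq n/r.
\end{equation}
This is trivial for $r=1$, while for $r\geq2$ every $v\in V_a$ has $\nu(a,v)\geq r/n$.

For (a), choose $a$ with $|E_a|\geq\lambda$.
Join $a$ to $U_a$ by edges of length $k-1$ and to $V_a$ by edges of length $k$, omitting loops.
This is a network, and it serves the at least $\lambda/2$ edges underlying $E_a$.
Its size is at most $\lambda/(xL^2)+n/r$, and $n/r=2\lambda/(\pi m)$.
This proves (a).

For (b), we may assume $r\leq t^{1/8}$, since otherwise $\log(2r)\geq cL$ and (a) suffices.
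Take $j$ as in Corollary~\ref{cor:compress} and put $s:=jr$.
We first choose hubs whose sets $E_a$ overlap little.

Suppose that $(u,v)$ belongs to $E_a$ for exactly $h\geq1$ neighbours $a$ of $o$.
Among these, take the one with the smallest value of $\mu(a,u)$.
The corresponding quadruple has $M'\geq h$, so $h\leq K$.
Consequently
\[
sh\leq Lt^{1/8}\cdot xL^5\leq xt\leq\deg o.
\]
If we sample $s$ neighbours of $o$, independently and uniformly, then $(u,v)$ lies in one of the sampled sets $E_a$ with probability
\[
1-\Big(1-\frac h{\deg o}\Big)^s\geq\frac{sh}{2\deg o}.
\]
Summing over $(u,v)$ and using~\eqref{eq:average}, we find a set $A$ of at most $s$ neighbours of $o$ with
\[
\Big|\bigcup_{a\in A}E_a\Big|\geq s\lambda/2.
\]

Let $R:=\{(a,v):a\in A,\ v\in V_a\}$.
By~\eqref{eq:V} we have $|R|\leq jn$.
Corollary~\ref{cor:compress} gives a network of size at most $6n$ in which the pairs of $R$ are at distance at most $k$.
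Add edges of length $k-1$ from each $a\in A$ to $U_a$, again omitting loops.
The resulting network serves at least $s\lambda/4$ edges of $F$.
By~\eqref{eq:U}, its size is at most $6n+s\lambda/(xL^2)$.
As $s\lambda=j\pi nm/2$, its price is at most
\[
\frac{48}{j\pi m}+\frac4{xL^2}.
\]
The lower bound on $j$ completes the proof.
\end{proof}

\subsection{Finding a network of low price}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
All the networks constructed above have edge lengths in $\{1,\dots,k\}$, so we need only bound the price.

First suppose $k=1$, so that $t=n$ and $x\leq1$.
Put $r:=\lceil1/x\rceil\leq2L$ and take $j$ as in Corollary~\ref{cor:compress}.
Since $jr\leq2L^2\leq xn$, we can choose a set $A$ of $jr$ neighbours of one vertex of $F$.
Choose $\lceil xn\rceil$ neighbours $v$ in $F$ of each $a\in A$, and let $R$ be the set of these pairs $(a,v)$.
Then $jn\leq|R|\leq4jn$, so the corollary gives a network of size at most $6n$ which serves at least $jn/2$ edges of $F$.
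Its price is at most $12/j\leq C\log(4/x)/L\leq Cx^{-1/2}/L$, as required.

From now on $k\geq2$, and there are two cases.

\smallskip\noindent\textbf{Case 1:} $\Prob(M>K)\geq2/L$.
With probability at least $1/L$, the quadruple has a type and satisfies $M>K$.
Hence some type $(m,r)$ with $m>K/2$ has probability $\pi\geq cL^{-3}$.
Then $\pi m\geq cxL^2$, and Lemma~\ref{lem:event}(a) gives price at most $C/(xL^2)$.

\smallskip\noindent\textbf{Case 2:} $\Prob(M>K)<2/L$.
Let $\Omega$ be the event that the quadruple has a type and that $M,M'\leq K$.
Since $M'$ has the same distribution as $M$, we have $\Prob(\Omega)\geq1-5/L\geq1/2$.
Put
\[
J:=\frac{M^{k-1}}{\rho\,x^k}.
\]
Lemma~\ref{lem:entropy} says that $\E\log J\geq-1$.
We always have $\log J\leq k^2L$, so $\E[\mathbf 1_\Omega\log J]\geq-1-5k^2$.
Jensen's inequality, conditional on $\Omega$, now gives $\E[\mathbf 1_\Omega J^{1/(2k)}]\geq c$.

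Let $\pi(m,r)$ be the probability that the quadruple lies in $\Omega$ and has type $(m,r)$.
With $\alpha:=(k-1)/(2k)\in[\frac14,\frac12)$, we have shown that
\begin{equation}\label{eq:moment}
\sum_{m,r}\pi(m,r)\,m^\alpha r^{-1/(2k)}\geq cx^{1/2}.
\end{equation}
Define
\[
\tau:=\max_{m,r}\frac{\pi(m,r)\,m}{\log(2r)}.
\]
For fixed $r$, write $B:=\tau\log(2r)$.
Summing geometric series over $m=1,2,4,\dots$, we get
\[
\sum_m\pi(m,r)\,m^\alpha\leq\sum_m\min(1,B/m)\,m^\alpha\leq C\min(B,B^\alpha)\leq C\log(2r)\min(\tau,\tau^\alpha).
\]
The sum of $r^{-1/(2k)}\log(2r)$ over powers of two converges.
Hence~\eqref{eq:moment} implies $\min(\tau,\tau^\alpha)\geq cx^{1/2}$, and so
\begin{equation}\label{eq:tau}
\tau\geq c\max\big(x^{1/2},x^{k/(k-1)}\big)\geq c\max\big(x^{1/2},x^{1+1/k}\big).
\end{equation}

In particular $\tau\geq cx$.
A type which attains $\tau$ has $m\leq K$, and therefore $\pi(m,r)\geq cx/K\geq L^{-7}$.
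Apply Lemma~\ref{lem:event}(b) to the quadruples of this type in $\Omega$.
We obtain price at most $C/(\tau L)+C/(xL^2)$, which is at most $C\phi(x)/(xL)$ by~\eqref{eq:tau}.
\end{proof}

\subsection{Unweighted graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
For bounded $n$ we may take $H$ itself, so assume that $n$ is large.
Begin with the network which has no edges, and repeat the following step while more than $2nt/L$ edges of $H$ are unserved.

Let $x=2^i$, with $i\in\mathbb Z$, be such that the number of unserved edges lies in $[ntx,2ntx)$.
Then $1/L\leq x\leq n$.
By Lemma~\ref{lem:standard}(a), the unserved edges contain a subgraph $F$ of minimum degree at least $xt$.
Add the network given by Proposition~\ref{prop:step}, using new Steiner vertices.

Each step serves a new edge, so the process terminates.
The steps with a given value of $x$ together serve fewer than $2ntx$ previously unserved edges.
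Their networks therefore have total size at most $Cnt\,\phi(x)/L$.
There are $O(L)$ possible values of $x$, and so $\sum_x\phi(x)\leq C$.

Finally, add the at most $2nt/L$ unserved edges themselves.
By Lemma~\ref{lem:union}, the result is a network of size at most $Cnt/L$.
It serves every edge of $H$, so it is a Steiner $\sigma_k$-spanner.
Subdividing its edges into unit edges multiplies the size by at most $k$.
\end{proof}

\subsection{General metrics}

We pass to general metrics one scale at a time, using nested nets.
Both devices are standard in the construction of spanners (see e.g.~\cite{GGN,MPVX}).

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $(X,d)$ be a metric space on $n$ points; we may assume that all distances are finite.
Choose an integer $b\geq2$ with $9\sigma_k2^{-b}\leq\epsilon$.

Define sets $N_i\subseteq X$, for $i\in\mathbb Z$, whose points are at pairwise distance at least $2^i$.
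We take $N_i=X$ for all sufficiently negative $i$, and let $N_{i+1}$ be a maximal subset of $N_i$ with the required separation.
Join each point of $N_i\setminus N_{i+1}$ to a nearest point of $N_{i+1}$, by an edge whose length is their distance.
This length is less than $2^{i+1}$.
We obtain a network $T$ with $n-1$ edges, in which each $y\in X$ is joined to some $y_i\in N_i$ by a path of length less than $2^{i+1}$.

For $i\in\mathbb Z$ and integers $1\leq h\leq2^{b+2}$, let $H_{i,h}$ be the unweighted graph whose edges are the pairs in $N_i$ at distance at most $h2^i$.
Its vertices are the ends of these edges; let $n_{i,h}$ be their number.
For each non-empty $H_{i,h}$, take the spanner from part (a) and multiply its lengths by $h2^i$.
Since $d\leq h2^i\,d_{H_{i,h}}$, this gives a network over $X$, once the remaining terminals are added as isolated vertices.
Let $G$ be the union of these networks and $T$.

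To bound the stretch, suppose $2^{i+b}\leq d(y,z)<2^{i+b+1}$.
Then $|d(y_i,z_i)-d(y,z)|<2^{i+2}$, so $h:=\lceil d(y_i,z_i)/2^i\rceil$ lies between $1$ and $2^{b+2}$.
The pair $y_iz_i$ is an edge of $H_{i,h}$, and hence
\[
d_G(y,z)\leq2^{i+2}+\sigma_k\big(d(y,z)+2^{i+2}+2^i\big)\leq\sigma_k(1+9\cdot2^{-b})\,d(y,z)\leq(\sigma_k+\epsilon)\,d(y,z).
\]

To bound the size, choose a neighbour in $H_{i,h}$ of each vertex which lies in $N_{i+b+4}$.
Edges of $H_{i,h}$ join points at distance at most $2^{i+b+2}$, so these neighbours are distinct and lie outside $N_{i+b+4}$.
Thus $n_{i,h}\leq2|N_i\setminus N_{i+b+4}|$, and
\[
\sum_{i,h}n_{i,h}\leq2^{b+3}(b+4)\,n.
\]
For $2\leq n'\leq n$ we have $(n')^{1/k}/\log n'=O_k(n^{1/k}/\log n)$.
Summing the bounds from part (a), we see that $G$ has $O_{k,\epsilon}(n^{1+1/k}/\log n)$ edges.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Number of edges}

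We claim no novelty for the two bounds in this subsection (compare~\cite{ADDJS,Matousek,TZ}).
We include proofs which allow arbitrary real edge lengths.

\begin{prop}\label{prop:quadratic}
If $D<2$, every Steiner $D$-spanner of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has at least $\frac12\lfloor n^2/4\rfloor$ edges.
\end{prop}
\begin{proof}
For $a$ on the first side and $b$ on the second, take a shortest path from $a$ to $b$ in the spanner.
Its length lies in $[1,2)$.
Let $y$ be its last vertex at distance less than $1$ from $a$, and let $z$ be the next vertex.
Then $z$ is at distance less than $1$ from $b$.
Distinct terminals on the same side are at distance at least $2$, so the oriented edge $(y,z)$ determines $(a,b)$.
\end{proof}

\begin{prop}\label{prop:count}
Let $D<2k+1$ and suppose that some graph $H_0$ with $n$ vertices and $m$ edges has girth at least $2k+2$.
Then $s^{\mathrm{gr}}_D(n)=\Omega_{k,D}\big((m-n+1)/\log n\big)$.
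\end{prop}
\begin{proof}
By adding edges between components, we may assume that $H_0$ is connected.
Fix a spanning tree and consider the $2^{m-n+1}$ subgraphs $H\subseteq H_0$ which contain it.
Put $s:=s_D^{\mathrm{gr}}(n)\leq n^2$ and $\eta:=(2k+1-D)/2$.

For each $H$, take a Steiner $D$-spanner with at most $s$ edges.
Delete the edges longer than $D$ and then the isolated Steiner vertices.
Round the remaining lengths up to multiples of $\eta/s$.
In the resulting graph, the ends of an edge of $H$ are at distance at most $D+\eta<2k+1$.
By the girth assumption, the ends of any other edge of $H_0$ are at distance at least $2k+1$.
Hence the rounded graph determines $H$.

A rounded graph is described by at most $s$ edges, with ends among $n+2s$ labels and with at most $Ds/\eta+1$ possible lengths.
Therefore $2^{m-n+1}\leq n^{O_{k,D}(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
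We have $s_D^{\mathrm{gr}}(n)\leq s_D(n)\leq\binom n2$, so (a) follows from Proposition~\ref{prop:quadratic}.
In (b) we have $\sigma_k\leq D<2k+1$, and we combine Theorem~\ref{thm:upper} with Proposition~\ref{prop:count}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:tight} also holds if size is measured by cycle rank, as in~\cite{RR}.
Indeed, we can delete loops and Steiner vertices of degree at most $1$, and suppress Steiner vertices of degree $2$, without changing distances between terminals or increasing $\chi$.
A connected network reduced in this way has at most $3\chi+2n$ edges.
\end{rem}

\subsection{Cycle rank}\label{sec:rank}

Following~\cite{RR}, we map each edge of $H$ to a shortest path in the spanner.
We then map back to $H$ and work modulo short circuits.
The relation between minimum cycle bases and the scales at which cycles are filled, including the factor $3$, is familiar from persistent homology~\cite{Gasparovic,Virk}.
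The fan of triangles used below also appears, for directed paths, in~\cite[Section~4.1]{CHT}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $G$ is connected.
For each unordered pair of terminals $y,z$, fix a shortest path $[y,z]$ in $H$, viewed as a chain, with $[y,y]=0$.
For each vertex $y$ of $G$, fix a nearest terminal $\hat y$; note that $\hat y=y$ if $y$ is a terminal.

Define two linear maps on $1$-chains.
The map $f$ sends an edge $uv$ of $H$ to a shortest path from $u$ to $v$ in $G$.
The map $h$ sends an edge $yz$ of $G$ to $[\hat y,\hat z]$.
Both send cycles to cycles.
Put $s:=3\lfloor D\rfloor$ for part (a) and $s:=\lfloor D\rfloor+1$ for part (b).
We claim that
\begin{equation}\label{eq:homotopy}
hf(uv)+uv\in Z_s(H)\qquad\text{for every }uv\in E(H).
\end{equation}

Let $u=y_0,y_1,\dots,y_p=v$ be the path $f(uv)$, and put $t_j:=d_G(u,y_j)\leq D$.
If $G$ has no Steiner vertices, then $[y_{j-1},y_j]$ has at most $t_j-t_{j-1}$ edges.
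Hence $hf(uv)+uv$ is a cycle with at most $\lfloor D\rfloor+1$ edges, which proves~\eqref{eq:homotopy} for part (b).

In general, $d_G(y_j,\hat y_j)\leq\min(t_j,D-t_j)$, because $u$ and $v$ are terminals.
Since $G$ is a network, it follows that
\begin{align*}
d_H(u,\hat y_j)&\leq t_j+(D-t_j)=D,\\
d_H(\hat y_{j-1},\hat y_j)&\leq t_{j-1}+(t_j-t_{j-1})+(D-t_j)=D.
\end{align*}
Therefore each of the cycles
\[
[u,\hat y_{j-1}]+[\hat y_{j-1},\hat y_j]+[u,\hat y_j],\qquad1\leq j\leq p,
\]
has at most $3\lfloor D\rfloor$ edges.
Their sum telescopes to $hf(uv)+uv$, which proves~\eqref{eq:homotopy} for part (a).

By~\eqref{eq:homotopy}, the composite $Z(H)\to Z(G)\to Z(H)/Z_s(H)$ induced by $f$ and $h$ is the quotient map.
It is surjective, so $\chi(G)\geq\chi(H)-\dim Z_s(H)$.
Thus $\dim Z_s(H)\geq i$, which means that $s\geq\ell_i$.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by showing that Theorem~\ref{thm:rank} is sharp in the sense stated in the introduction.

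\begin{example}[A single circuit]\label{ex:cycle}
View a circuit with $g$ edges as a circle of length $g$, and divide it into three equal arcs.
Fold each arc at its midpoint and identify the three division points.
This gives a $1$-Lipschitz map onto a tripod with legs of length $g/6$.
Attach each vertex of the circuit to its image by a pendant edge of length $g/6$.

Two distinct terminals on the same arc are within $g/3$ on the circle, and at least $g/3$ apart in the tree.
Now take two terminals on different arcs, at distances $p$ and $p'$ from their nearest division points.
They are within $p+g/3+p'$ on the circle, and this is their distance in the tree.
Hence the tree is a network.
Adjacent terminals are within $g/3+1$ in the tree, so it is a Steiner $(g/3+1)$-spanner of cycle rank $0$.
\end{example}

\begin{example}[A wedge of circuits]
Given integers $3\leq\ell_1\leq\dots\leq\ell_\beta$, let $H$ consist of circuits of these lengths with one common vertex.
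These circuits form its minimum cycle basis.
Replacing the first $i$ of them by the trees of Example~\ref{ex:cycle} lowers the cycle rank by $i$, with stretch at most $\ell_i/3+1$.
Deleting one edge from each of them instead lowers it by $i$ without Steiner vertices, with stretch $\ell_i-1$.
\end{example}

\end{document}
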